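# Short proofs of the Goldys–Maslowski theorems on transition densities and the Ornstein–Uhlenbeck bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys and Maslowski constructed the Ornstein–Uhlenbeck bridge in a Hilbert space and derived its stochastic equation. They used the bridge to show that certain semilinear equations have transition densities continuous in the starting point, and transition operators that are $q$-summing and map $L^p$ into continuous functions. We prove these three properties without the bridge, for the full range of exponents and under weaker hypotheses. We also derive the bridge equation from a single Hilbert space isometry.

## 1. Statements

Let $H$ be a real separable Hilbert space, $S_t=e^{tA}$ a $C_0$-semigroup, $Q=Q^*\ge0$ a bounded operator, and $W$ a cylindrical Wiener process. As in [GM], we assume throughout that
$$Q_t=\int_0^tS_sQS_s^*\,ds$$
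is injective and of trace class for every $t>0$. The Ornstein–Uhlenbeck process
$$Z^x_t=S_tx+Z_t,\qquad Z_t=\int_0^tS_{t-s}Q^{1/2}dW_s,$$
has law $\mu_t^x=N(S_tx,Q_t)$ at time $t$. Its transition semigroup is $R_t$. We write $p'=p/(p-1)$.

The principal results of [GM] fall into two groups, collected below as Theorems 1 and 2. We prove both, independently of each other. Theorem numbers from [GM] refer to its arXiv version.

### 1.1 The main theorem

Let $G:H\to H$ be Borel with $g=\sup|G|<\infty$, and consider
$$dX_t=\big(AX_t+Q^{1/2}G(X_t)\big)dt+Q^{1/2}dW_t,\qquad X_0=x.$$
By Girsanov's theorem [DZ, Ch. 10], a mild solution exists on a suitable probability space, and every such solution has transition probabilities
$$P_t\varphi(x)=\mathbb E\big[M^x_t\varphi(Z^x_t)\big],\qquad M^x_t=\exp\Big(\int_0^t\langle G(Z^x_s),dW_s\rangle-\tfrac12\int_0^t|G(Z^x_s)|^2ds\Big).\tag{1}$$
These Borel kernels form a semigroup, because $M$ is a multiplicative functional of the Markov process $Z^x$. These standard facts are also the starting point of [GM].

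**Theorem 1.** *Assume that $\operatorname{im}S_t\subset\operatorname{im}Q_t^{1/2}$ for all $t>0$ and that $\sup_t\operatorname{tr}Q_t<\infty$. Let $\nu=N(0,Q_\infty)$ be the invariant Gaussian measure of $R_t$. Fix $T>0$ and $1<p<\infty$.*

*Then $\sigma:=\|Q_\infty^{-1/2}S_TQ_\infty^{1/2}\|<1$, and $P_T(x,dy)=d_T(x,y)\nu(dy)$ for every $x$, with $d_T$ jointly measurable. Moreover:*

**(a)** *If $0<q<1+(p-1)/\sigma^2$ (with $1/0=\infty$), then*
$$\|P_T\|_{p,q}^q:=\int_H\|d_T(x,\cdot)\|_{L^{p'}(\nu)}^q\,\nu(dx)<\infty.$$
*For such $q\ge1$, the operator $P_T:L^p(\nu)\to L^q(\nu)$ is $q$-summing and compact. On $L^2(\nu)$ it is Hilbert–Schmidt.*

**(b)** *$P_T\varphi$ is continuous on $H$ for every $\varphi\in L^p(\nu)$.*

**(c)** *The density can be chosen so that $x\mapsto d_T(x,y)$ is continuous for every $y$.*

This contains Theorems 4.7, 4.6 and 4.5 of [GM]. Those theorems also assume that $G$ is continuous. When $\dim H=\infty$, they further assume that
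$$\int_0^{T_0}t^{-\alpha}\|S_tQ^{1/2}\|_{HS}^2\,dt<\infty,\qquad\|Q_t^{-1/2}S_t\|\le ct^{-\beta}\quad(t<T_0)$$
for some $T_0>0$, $\alpha\in(0,1)$ and $\beta<(1+\alpha)/2$.

Removing these conditions adds new cases. For example, let $A$ be the Dirichlet Laplacian on $(0,1)$ and $Q=(-A)^{-\gamma}$ with $\gamma\ge1$. Then $\|Q_t^{-1/2}S_t\|\asymp t^{-(1+\gamma)/2}$ near $0$, so the last condition fails, but Theorem 1 applies.

### 1.2 The bridge

The assumptions of Theorem 1 are not needed here. Fix $T>0$. Let $\pi_n$ be the projection onto the first $n$ eigenvectors of $Q_T$, and put $\kappa_n=Q_T^{-1/2}\pi_n$. As in [GM, §2.1], unbounded inverses are understood by truncation:

* An expression that is affine in a deterministic vector $z\in\operatorname{im}Q_T^{1/2}$ is extended to other $z$ as the limit of its values at $\pi_nz$. Limits of paths are taken in $L^2(0,T;H)$, and limits of integrands in $L^1(0,t;H)$.
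* For a Gaussian vector $\xi$ and a Hilbert–Schmidt operator $K$, the vector $KQ_r^{-1/2}\xi$ is the mean-square limit obtained by truncating $\xi$ in the eigenbasis of $Q_r$.

The existence of these limits is part of Theorem 2. Let $K_t$ be the closure of $Q_tS_{T-t}^*Q_T^{-1/2}$, and put
$$m_t(z)=K_tQ_T^{-1/2}z,\qquad\hat Z=Z-m(Z_T),\qquad\hat Z^{x,y}_t=S_tx+m_t(y-S_Tx)+\hat Z_t.$$

**Theorem 2.** *There is a Borel linear subspace $\mathcal M\supset\operatorname{im}Q_T^{1/2}$ with $\mu_T^0(\mathcal M)=1$ such that the following hold for $x\in H$ and $y\in S_Tx+\mathcal M$.*

**(a)** *$\hat Z^{x,y}$ is a well-defined Gaussian element of $L^2(0,T;H)$. Its laws form a conditional distribution of $Z^x$ given $Z^x_T=y$.*

**(b)** *Assume $\operatorname{im}(S_tQ^{1/2})\subset\operatorname{im}Q_t^{1/2}$ for $t>0$, and put $F_s=Q_{T-s}^{-1/2}S_{T-s}Q^{1/2}$. Then*
$$\langle\zeta_t,h\rangle=\langle W_t,h\rangle-\int_0^t\big\langle Q_{T-s}^{-1/2}(Z_T-S_{T-s}Z_s),F_sh\big\rangle ds\tag{2}$$
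*defines a standard cylindrical Wiener process independent of $Z_T$. For every $t<T$, almost surely,*
$$\hat Z_t^{x,y}=S_tx+\int_0^tS_{t-s}Q^{1/2}F_s^*Q_{T-s}^{-1/2}\big(y-S_{T-s}\hat Z_s^{x,y}\big)ds+\int_0^tS_{t-s}Q^{1/2}d\zeta_s.\tag{3}$$
*For $x=y=0$, the drift integrand belongs to $L^2(\Omega\times(0,t);H)$.*

**(c)** *Assume in addition that $\operatorname{im}Q_t^{1/2}=\operatorname{im}Q_T^{1/2}$ for $0<t\le T$. Then*
$$Nz(t)=\int_0^tS_{t-s}Q^{1/2}F_s^*Q_{T-s}^{-1/2}z\,ds$$
*is Hilbert–Schmidt from $\operatorname{im}Q_T^{1/2}$, normed by $|Q_T^{-1/2}z|$, to $L^2(0,\tau;H)$ for each $\tau<T$. If also $y\in\mathcal M$, the drift integral in (3) splits into its two terms.*

This contains Theorems 2.14, 3.6 and 3.8 of [GM]. Their Theorem 3.8 is written for $y\in\mathcal M$. The condition $y\in S_Tx+\mathcal M$ is implicit there, since their Proposition 2.13 defines the bridge under that condition. Under the assumptions of Theorem 1 the two conditions coincide.

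### 1.3 Earlier work and what is new

The proof of Theorem 1 in [GM] rests on four ingredients:

* the construction of the bridge;
* a formula for the density as an expectation over the bridge [GM2, Theorem 5.2];
* integrability of the singular bridge drifts up to time $T$ [GM2, Proposition 4.9], combined with Fernique's theorem;
* the Gaussian kernel estimates of Chojnowska-Michalik and Goldys [CG].

We use none of these. Among earlier results, Fuhrman [F] studied regularity for drifts of linear growth. Chojnowska-Michalik [C] characterised $L^p\to L^q$ boundedness for bounded drifts, using the Girsanov transform.

The shortest related arguments I know use Wang's Harnack inequality [W1]. Integrating that inequality to bound a kernel is a method of Röckner and Wang [RW]. Ouyang, Röckner and Wang [ORW, Theorem 1.2 and Corollary 1.5] apply it when $G=0$, and obtain hyperboundedness provided that a certain integral is finite. In their §4 they transfer the Harnack inequality to $G\ne0$ by Girsanov's theorem and Hölder's inequality. Milman [M, §5.2] notes that the integrated bound detects the Hilbert–Schmidt property of the classical Ornstein–Uhlenbeck semigroup.

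Step 1 below follows this method. Step 3 follows [W2, §6.2] and [DRW, Proposition 4.1], and I claim no new idea for it.

For Theorem 2, [GM] uses measurable choices of eigenbases, covariance calculations, and a proof from [GM2] that $\zeta$ is a Wiener process. A later approach [PMV] also covers nonlinear bridges. It uses an $h$-transform by a transition density, together with Yosida approximations and cores for the generator.

To my knowledge, the following points are new.

1. The integrated Harnack bound, evaluated exactly, gives the entire range of exponents in Theorem 1(a). No formula for $d_T$ is needed, even when $G=0$.
2. Theorem 1(c), the part for which [GM] uses the paths of the bridge, follows in a few lines from (a) and (b). This reverses the order of deduction in [GM], using the classical device of regularising a kernel by the Chapman–Kolmogorov equation.
3. One isometry gives both the Wiener property of $\zeta$ and equation (3). It gives (3) for general endpoints without the extra hypothesis in Theorem 2(c).

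## 2. Proof of Theorem 1

The operator $\Gamma_t=Q_t^{-1/2}S_t$ is bounded by the closed graph theorem. By the Cameron–Martin formula, $\rho_t^{x,z}=d\mu_t^x/d\mu_t^z$ equals $e^{\eta-v/2}$, where $v=|\Gamma_t(x-z)|^2$ and $\eta$ has law $N(0,v)$ under $\mu_t^z$. Hence, for $b\ge1$,
$$\int(\rho_t^{x,z})^b\,d\mu_t^z=e^{b(b-1)|\Gamma_t(x-z)|^2/2},\qquad\mathbb E(M^x_t)^b\le e^{b(b-1)g^2t/2}.\tag{4}$$
The second bound holds because $(M_t^x)^b$ is the exponential martingale of $bG$ multiplied by $\exp\big(\frac{b(b-1)}2\int_0^t|G(Z_s^x)|^2ds\big)$.

Write $\Gamma=\Gamma_T$, and let $\|\cdot\|_p$ be the norm of $L^p(\nu)$.

### Step 1. A pointwise bound

Fix $a>p'$ and put $\theta=p/a'>1$. Let $\varphi\ge0$ be Borel. Hölder's inequality and (4) give, for all $x,z$,
$$P_T\varphi(x)\le C\big(R_T\varphi^\theta(x)\big)^{1/\theta},\qquad R_T\varphi^\theta(x)\le\big(R_T\varphi^p(z)\big)^{1/a'}e^{(a-1)|\Gamma(x-z)|^2/2},$$
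where $C=e^{(\theta'-1)g^2T/2}$. Since $a'(a-1)=a$, these combine to
$$\big(P_T\varphi(x)\big)^p\,e^{-a|\Gamma(x-z)|^2/2}\le C^pR_T\varphi^p(z).$$
Integrating in $z$ against the $R_T$-invariant measure $\nu$ yields
$$P_T\varphi(x)\le C\,I(x)^{-1/p}\|\varphi\|_p,\qquad I(x):=\int e^{-a|\Gamma(x-z)|^2/2}\,\nu(dz)>0.\tag{5}$$
In particular $P_T(x,\cdot)\ll\nu$ for every $x$. The Borel $\sigma$-field is countably generated, so the Radon–Nikodym theorem for kernels gives a jointly measurable density $d_T$. By duality,
$$\|d_T(x,\cdot)\|_{p'}\le C\,I(x)^{-1/p}.\tag{6}$$

### Step 2. Proof of (a)

Let $(f_j)$ be an orthonormal eigenbasis of the trace class operator $\Gamma Q_\infty\Gamma^*$. Denote the eigenvalues by $\lambda_j$ and the largest one by $\lambda$. Under $\nu$, the coordinates $\xi_j(x)=\langle\Gamma x,f_j\rangle$ are independent with laws $N(0,\lambda_j)$. Integrating one coordinate at a time gives
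$$I(x)=c\,\exp\Big(-\frac12\sum_j\frac{a\,\xi_j(x)^2}{1+a\lambda_j}\Big)\ge c\,e^{-a|\Gamma x|^2/2},\qquad c=\prod_j(1+a\lambda_j)^{-1/2}>0.\tag{7}$$
Suppose that $q<p+p/(a\lambda)$, that is, $\frac qp\frac{a\lambda}{1+a\lambda}<1$. Since $\sum\lambda_j<\infty$,
$$\int I^{-q/p}\,d\nu=c^{-q/p}\prod_j\Big(1-\frac qp\,\frac{a\lambda_j}{1+a\lambda_j}\Big)^{-1/2}<\infty.$$
As $a>p'$ is arbitrary, (6) shows that $\|P_T\|_{p,q}<\infty$ whenever $q<p+(p-1)/\lambda$.

To identify this range, put $V=S_TQ_\infty S_T^*$, so that $Q_\infty=Q_T+V$. The operator defining $\sigma$ is bounded, because $\operatorname{im}S_T\subset\operatorname{im}Q_T^{1/2}\subset\operatorname{im}Q_\infty^{1/2}$. Test $\Gamma Q_\infty\Gamma^*$ on the dense set of vectors $Q_T^{1/2}h$, and the adjoint of $Q_\infty^{-1/2}S_TQ_\infty^{1/2}$ on the dense set of vectors $Q_\infty^{1/2}h$. This gives
$$\lambda=\sup_{h\ne0}\frac{\langle Vh,h\rangle}{\langle Q_Th,h\rangle},\qquad\sigma^2=\sup_{h\ne0}\frac{\langle Vh,h\rangle}{\langle Q_Th,h\rangle+\langle Vh,h\rangle}=\frac\lambda{1+\lambda}<1.$$
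Therefore $p+(p-1)/\lambda=1+(p-1)/\sigma^2$, as required.

The range includes $p=q=2$, so $d_T\in L^2(\nu\otimes\nu)$ and $P_T$ is Hilbert–Schmidt. The formula $P_T\varphi(x)=\langle\varphi,d_T(x,\cdot)\rangle$ gives the $q$-summing inequality
$$\sum_i\|P_T\varphi_i\|_q^q\le\|P_T\|_{p,q}^q\sup_{\|\psi\|_{p'}\le1}\sum_i|\langle\varphi_i,\psi\rangle|^q.$$
By the same formula and dominated convergence, $P_T$ sends weakly null sequences in $L^p$ to norm null sequences in $L^q$. It is therefore compact.

### Step 3. Proof of (b)

Let $\psi$ be Borel with $|\psi|\le1$. The Cauchy–Schwarz inequality and (4) with $b=2$ give
$$|R_\varepsilon\psi(x)-R_\varepsilon\psi(z)|^2\le e^{|\Gamma_\varepsilon(x-z)|^2}-1,\qquad|P_\varepsilon\psi(x)-R_\varepsilon\psi(x)|^2\le e^{g^2\varepsilon}-1.$$
Thus, for bounded $\varphi$, the function $P_T\varphi=P_\varepsilon P_{T-\varepsilon}\varphi$ is the uniform limit, as $\varepsilon\downarrow0$, of the continuous functions $R_\varepsilon P_{T-\varepsilon}\varphi$.

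For $\varphi\in L^p(\nu)$, choose bounded $\varphi_n\to\varphi$ in $L^p(\nu)$. By (5) and (7), $P_T\varphi_n\to P_T\varphi$ uniformly on bounded sets. So $P_T\varphi$ is continuous.

### Step 4. Proof of (c)

Put $t=T/2$. By (a) at time $t$, we have $d_t\in L^2(\nu\otimes\nu)$. Hence $d_t(\cdot,y)\in L^2(\nu)$ for all $y$ outside a Borel $\nu$-null set $\mathcal N$. Redefine
$$d_T(x,y)=\int d_t(x,z)\,d_t(z,y)\,\nu(dz)=P_t\big[d_t(\cdot,y)\big](x)\qquad(y\notin\mathcal N),$$
and put $d_T(x,y)=1$ for $y\in\mathcal N$. By Tonelli's theorem and $P_T=P_tP_t$, this is a jointly measurable density of $P_T(x,\cdot)$ for every $x$. By (b) at time $t$, it is continuous in $x$. $\qquad\blacksquare$

Since $H$ is separable, two versions of the density that are continuous in $x$ agree for all $x$, outside a single null set of $y$. So this is the same version as in [GM].

## 3. Proof of Theorem 2

We write each process as an operator applied to white noise. Equation (3) then becomes an operator identity.

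### 3.1 Notation

Let $\mathcal H=L^2(0,T;H)$ and $W(u)=\int_0^T\langle u,dW\rangle$. For a Hilbert–Schmidt operator $K$ from $\mathcal H$ to a Hilbert space, let $K\dot W$ be the Gaussian vector with $\langle K\dot W,h\rangle=W(K^*h)$. Then $\mathbb E|K\dot W|^2=\|K\|_{HS}^2$.

Let $\Theta:\mathcal H\to H$ be bounded, let $k\in H$, and let $K$ be a Hilbert–Schmidt operator defined on $H$. The second convention of §1.2 gives
$$KQ_r^{-1/2}\big(Q_r^{1/2}\Theta\dot W+Q_r^{1/2}k\big)=K\Theta\dot W+Kk,\tag{8}$$
because the truncations of $K$ converge in Hilbert–Schmidt norm.

Put $L_tu=\int_0^tS_{t-s}Q^{1/2}u(s)\,ds$. Then $Z_t=L_t\dot W$ and $\|L_t\|_{HS}^2=\operatorname{tr}Q_t$. Consequently $L:u\mapsto(L_tu)_{t\le T}$ is Hilbert–Schmidt on $\mathcal H$.

For $s<T$, let $\chi_s$ denote multiplication by $1_{[s,T]}$. Since $|\chi_sL_T^*h|=|Q_{T-s}^{1/2}h|$, there is a unique linear isometry $J_s:H\to\mathcal H$ with $J_sQ_{T-s}^{1/2}=\chi_sL_T^*$. It satisfies
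$$Q_{T-s}^{1/2}J_s^*=L_T\chi_s=L_T-S_{T-s}L_s,\qquad\chi_sJ_s=J_s,\qquad L_TJ_s=Q_{T-s}^{1/2}.\tag{9}$$
The first identity is the adjoint of the definition, the second holds by density, and the third follows from these and $J_s^*J_s=\mathrm{Id}$.

Write $J=J_0$. By (9), $\Pi=\mathrm{Id}-JJ^*$ is the orthogonal projection onto $\ker L_T$. Also $K_t=L_tJ$, because $L_tJQ_T^{1/2}=L_tL_T^*=Q_tS_{T-t}^*$.

### 3.2 Proof of (a)

Under $\mu_T^0$, the $n$ coordinates of $\kappa_nz$ are independent standard normal variables. Hence $m(\pi_nz)=LJ\kappa_nz$ is an $L^2$-bounded martingale in $\mathcal H$. Its set of convergence $\mathcal M$ is a Borel linear subspace of full measure containing $\operatorname{im}Q_T^{1/2}$. In (b) and (c) we will intersect $\mathcal M$ with further subspaces of this kind.

Since $Z_T=Q_T^{1/2}J^*\dot W$, (8) gives $m(Z_T)=LJJ^*\dot W$. Thus $\hat Z=L\Pi\dot W$, and we use the version $\hat Z_t=L_t\Pi\dot W$. This process is independent of $Z_T=L_T\dot W$, because $L_T\Pi=0$. Assertion (a) now follows from the decomposition
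$$Z^x=S_\cdot x+m(Z_T^x-S_Tx)+\hat Z.$$

### 3.3 The isometry

Assume the hypothesis of (b). Each $F_s$ is bounded by the closed graph theorem. For $s\le\tau<T$ we have $S_{\tau-s}Q_{T-\tau}S_{\tau-s}^*\le Q_{T-s}$, so
$$|Q^{1/2}S_{T-s}^*h|\le\|F_\tau\|\,|Q_{T-\tau}^{1/2}S_{\tau-s}^*h|\le\|F_\tau\|\,|Q_{T-s}^{1/2}h|.$$
This says that $\|F_s\|\le\|F_\tau\|$. The families $F_s$ and $J_s$ are strongly measurable: replacing $Q_{T-s}^{-1/2}$ by $(Q_{T-s}^{1/2}+1/n)^{-1}$ exhibits them as strong limits of strongly continuous families.

For $u\in\mathcal H$ vanishing near $T$, we can therefore define
$$Du=\int_0^TJ_sF_su(s)\,ds\in\mathcal H,\qquad Uu=u-Du.$$

**Lemma 3.** *$U$ extends to an isometry of $\mathcal H$ into $\ker L_T$.*

*Proof.* By (9), $L_TDu=\int_0^TQ_{T-s}^{1/2}F_su(s)\,ds=L_Tu$. So $L_TUu=0$.

Apply this to $\chi_su$. The function $U\chi_su$ lies in $\ker L_T$ and is supported in $[s,T]$. By (9), $J_s^*$ annihilates it, that is, $J_s^*D\chi_su=J_s^*u$. The double integral defining $|Du|^2$ is symmetric, so
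$$|Du|^2=2\int_0^T\langle J_sF_su(s),D\chi_su\rangle\,ds=2\int_0^T\langle J_sF_su(s),u\rangle\,ds=2\langle Du,u\rangle.$$
Hence $|u-Du|^2=|u|^2$. Functions vanishing near $T$ are dense in $\mathcal H$. $\square$

For scalar Brownian motion, $Du(r)=\int_0^ru(s)(T-s)^{-1}ds$. In that case the lemma is the classical link between the Brownian bridge and Hardy's operator; see [Y, Ch. 1].

### 3.4 Proof of (b)

Define $\langle\zeta_t,h\rangle=W\big(U(1_{[0,t]}h)\big)$. By Lemma 3, $\zeta$ is a standard cylindrical Wiener process on $[0,T]$, independent of $Z_T$. By (8) and (9), the integrand in (2) equals $W(J_sF_sh)$. So this definition agrees with (2), where at $t=T$ the integral is an improper mean-square integral. Moreover,
$$\int_0^tS_{t-s}Q^{1/2}d\zeta_s=L_tU^*\dot W.$$

For $t<T$, taking adjoints in $L_t^*=DL_t^*+UL_t^*$ gives
$$L_t=\int_0^tS_{t-s}Q^{1/2}F_s^*J_s^*\,ds+L_tU^*.\tag{10}$$
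The integrand has Hilbert–Schmidt norm at most $\|F_t\|\,\|S_{t-s}Q^{1/2}\|_{HS}$, which is square integrable in $s$. We may therefore apply (10) to white noise under the integral sign.

First let $y=S_Tx+Q_T^{1/2}k$ with $k\in H$. The definition of the bridge and (9) give
$$\hat Z_t^{x,y}-S_tx=L_t(\Pi\dot W+Jk),\qquad y-S_{T-s}\hat Z_s^{x,y}=Q_{T-s}^{1/2}J_s^*(\Pi\dot W+Jk).$$
Lemma 3 gives $U^*\Pi=U^*$ and $U^*J=0$. In view of (8), **equation (3) is exactly (10) applied to $\Pi\dot W+Jk$.** The bound following (10) gives the stated square integrability.

It remains to pass to general $y$. The next lemma does this for all times at once.

**Lemma 4.** *Let $(B_s)_{s<T}$ be a strongly measurable family of operators on $H$, uniformly bounded on $[0,\tau]$ for each $\tau<T$. There is a Borel linear subspace of full $\mu_T^0$-measure, containing $\operatorname{im}Q_T^{1/2}$, such that for every $z$ in it and every $t<T$, the functions $s\mapsto S_{t-s}Q^{1/2}B_s\kappa_nz$ converge in $L^1(0,t;H)$.*

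*Proof.* The operator $E:H\to\mathcal H$ given by $Eh=(S_rQ^{1/2}h)_{r\le T}$ is Hilbert–Schmidt. Put $C=\sup_{r\le T}\|S_r\|$. Averaging $|S_tQ^{1/2}h|^2\le C^2|S_rQ^{1/2}h|^2$ over $r\in(0,t)$ gives
$$|S_tQ^{1/2}h|\le Ct^{-1/2}|Eh|.$$
Since $t^{-1/2}\in L^{4/3}(0,T)$, it suffices by Hölder's inequality that $(EB_s\kappa_nz)_{s\le\tau}$ converge in $L^4(0,\tau;\mathcal H)$ for every rational $\tau<T$. This condition defines a Borel linear subspace containing $\operatorname{im}Q_T^{1/2}$.

Under $\mu_T^0$ this sequence is a martingale. Centred Gaussian vectors in a Hilbert space satisfy $\mathbb E|\xi|^4\le3(\mathbb E|\xi|^2)^2$, so its fourth moments are at most $3\int_0^\tau\|EB_s\|_{HS}^4\,ds<\infty$. An $L^4$-bounded martingale in a reflexive Banach space converges almost surely. $\square$

Apply Lemma 4 with $B_s=F_s^*J_s^*J$, and intersect $\mathcal M$ with the resulting subspace. Let $z=y-S_Tx\in\mathcal M$, and write (3) for the endpoint $S_Tx+\pi_nz$. The only terms depending on $n$ are the two sides of
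$$m_t(\pi_nz)=\int_0^tS_{t-s}Q^{1/2}B_s\kappa_nz\,ds.$$
For every $t<T$, the integrands converge in $L^1(0,t;H)$. So the left side converges for every $t<T$, necessarily to a version of $m(z)$. Letting $n\to\infty$ proves (3).

### 3.5 Proof of (c)

The operator $Q_{T-s}^{-1/2}Q_T^{1/2}$ is now bounded by the closed graph theorem. Its norm is the best constant $c$ in $|Q_T^{1/2}h|\le c|Q_{T-s}^{1/2}h|$, which is nondecreasing in $s$. Hence
$$B_s=F_s^*Q_{T-s}^{-1/2}Q_T^{1/2}$$
is uniformly bounded on each $[0,\tau]$. It is strongly measurable by the argument of §3.3.

On $[0,\tau]$, the operator $NQ_T^{1/2}$ is the bounded map $k\mapsto1_{[0,\tau]}B_\cdot k$ followed by the Hilbert–Schmidt operator $L$. So $N$ is Hilbert–Schmidt.

Finally, intersect $\mathcal M$ with the subspace that Lemma 4 gives for this family $B_s$. Suppose that $y$ and $y-S_Tx$ both lie in $\mathcal M$. After $y$ and $S_Tx$ are truncated by $\pi_n$, the drift integrand in (3) splits by linearity. The whole integrand converges by §3.4, and its $y$-term converges by Lemma 4. Hence the remaining term converges too, and the splitting holds in the limit. $\qquad\blacksquare$
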